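\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathscr{L}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title[New points on curves]{A Short Proof of the Khawaja--Siksek Theorems on New Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C/\Q$ be a curve with a degree $n$ morphism to $\PP^1$. For $n=2$, $3$,
Khawaja and Siksek gave criteria under which $C$ has no new points over $100\%$
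of degree $n$ number fields. For all $n$ they bounded the number of
discriminants of primitive fields carrying new points. We give a short proof of
these three theorems, with the same hypotheses and conclusions. The only
Diophantine input is Faltings' theorem on subvarieties of abelian varieties.
Vojta's inequality is replaced by a dimension count over $\Qbar(T)$ that gives
the same genus bound, and no Tauberian theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Q[T,Y]$ be absolutely irreducible, of degree $n\ge 2$ in $Y$.
Throughout, $C/\Q$ is the smooth projective model of $F(T,Y)=0$, its Jacobian is
$J$, and $\varphi:C\to\PP^1$ is the degree $n$ morphism given by $T$. For a
number field $L$ we write $\Delta_L$ for its discriminant and
\[
  C(L)_\new=\{P\in C(L) \; : \; \Q(P)=L\}
\]
for the set of \textbf{new points} over $L$. Proportions of number fields always
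refer to the ordering by $\lvert\Delta_L\rvert$. The following is a case of
\cite[Conjecture 3]{KS}.

\begin{conjecture}[Khawaja and Siksek]
A curve over $\Q$ of genus at least $2$ has new points over only $0\%$ of the
number fields of any given degree $\ge 2$.
\end{conjecture}

Their evidence rests on three general theorems. To state them, call a squarefree
polynomial $g\in\Q[T]$ \textbf{admissible} if its degree is even and some element
of $\Gal(g)$ fixes none of its roots. Non-zero constants count as admissible. We
say that $F$ has \textbf{admissible discriminant} if its discriminant with
respect to $Y$ equals $gh^2$, with $g$, $h\in\Q[T]$ and $g$ admissible.

\begin{thm}[{\cite[Theorem 4]{KS}}]\label{thm:hyp}
Let $F=Y^2-g(T)$, with $g$ admissible of degree $d\ge 6$. Assume one of the
following:
\begin{enumerate}[(a)]
\item $d\ge 10$;
\item $J(\Q)$ is finite;
\item $d=8$ and $J$ is simple over $\Q$.
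\end{enumerate}
Then $100\%$ of quadratic fields $L$ satisfy $C(L)_\new=\emptyset$.
\end{thm}

\begin{thm}[{\cite[Theorem 6]{KS}}]\label{thm:cubic}
Let $n=3$. If $F$ has admissible discriminant and $\genus(C)\ge 8$, then
$100\%$ of cubic fields $L$ satisfy $C(L)_\new=\emptyset$.
\end{thm}

A number field is \textbf{primitive} if it has no subfield other than $\Q$ and
itself.

\begin{thm}[{\cite[Theorem 9]{KS}}]\label{thm:primitive}
Let $n\ge 2$. Assume that $F$ has admissible discriminant and that
$\genus(C)>n^2-n+1$. Then, for some $0<\alpha<1$, only $O(X/(\log X)^\alpha)$
integers in $[1,X]$ have the form $\lvert\Delta_L\rvert$ with $L$ primitive of
degree $n$ and $C(L)_\new\ne\emptyset$.
\end{thm}

Our aim is to prove these theorems with less machinery. As in \cite{KS}, we show
that almost all the relevant points lie in fibres of $\varphi$ over $\PP^1(\Q)$,
and that the discriminants of such fibres have even valuation at many primes. The
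savings are as follows.
\begin{itemize}[leftmargin=5mm]
\item The reduction to fibres in \cite{KS} uses two deep theorems. One is a
corollary of Vojta's inequality for arithmetic discriminants
\cite[Corollary 0.3]{Vojta}. The other, for small genus, is Faltings' theorem on
subvarieties of abelian varieties. We use only the second, and only once. It
supplies a rational function with few poles, from which all the genus bounds
follow by linear algebra and Riemann--Roch.
\item Integers are counted in \cite{KS} by Delange's Tauberian theorem. This
requires Chebotarev's theorem in a form that includes analytic continuation to the
line $\operatorname{Re}(s)=1$. We need only Frobenius' density theorem, for real
$s>1$. The count is then the Chinese Remainder Theorem for
Theorem~\ref{thm:hyp}, and Chebyshev's bound for Theorem~\ref{thm:primitive}.
\item For cubic fields the main term of Davenport and Heilbronn suffices, in place
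of the finer estimates of \cite{BTT}.
\end{itemize}
We do not eliminate Faltings' theorem, except when $J(\Q)$ is finite. Nor do we
revisit the explicit examples in \cite{KS}.

\medskip

The closest earlier work is the following.
\begin{enumerate}[leftmargin=8mm]
\item[(I)] For hyperelliptic curves of genus $\ge 4$, the reduction to fibres is a
known consequence of Faltings' theorem \cite[Example 4.5]{Faltings91}; see also
\cite{HS}. The idea of making functions from an abelian variety of effective
divisor classes is due to Abramovich and Harris \cite{AH} and Frey \cite{Frey}.
What we have not found in the literature is the argument of
Section~\ref{sec:genus}, which obtains Vojta's exact bound in every degree from
these functions.
\item[(II)] The parity argument of Section~\ref{sec:fibres} is that of
\cite[Lemma 12]{KS}, and the final step for cubic fields is that of
\cite[Corollary 18]{KS}. We prove both here. K\"onig and Legrand \cite{KL} had
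earlier sieved specialisations of covers by the same kind of primes.
\item[(III)] Mocanu and \c{T}urca\c{s} \cite{MT} extend the method of \cite{KS} to
covers of elliptic curves and to fields of degrees $4$ and $5$. Barcau and
\c{T}urca\c{s} \cite{BT} prove the whole quadratic case of the conjecture. Their
theorem is much stronger than Theorem~\ref{thm:hyp}, and its proof needs character
sum estimates as well as Faltings' theorem.
\end{enumerate}

\medskip

Sections~\ref{sec:fibres} and~\ref{sec:exceptional} contain one lemma each, on
points inside and outside the rational fibres. Theorem~\ref{thm:hyp} is deduced
from them in Section~\ref{sec:hyp}. Section~\ref{sec:genus} gives the genus bound
for general $n$, and Section~\ref{sec:rest} completes the proofs of
Theorems~\ref{thm:cubic} and~\ref{thm:primitive}.

\section{Degree $n$ points in rational fibres}\label{sec:fibres}

A set $S$ of primes has \textbf{Dirichlet density} $\delta$ if
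\[
  \sum_{p\in S}p^{-s}=(\delta+o(1))\log\frac{1}{s-1}
  \qquad\text{as } s\to 1^+ .
\]
If $\delta>0$ then $\sum_{p\in S}1/p$ diverges. We use the following case of
Frobenius' density theorem; see \cite{SL}.

\begin{theorem}[Frobenius]
Let $g\in\Z[T]$ be non-zero and without repeated roots. The primes modulo which
$g$ has no root have Dirichlet density equal to the proportion of elements of
$\Gal(g)$ that fix no root of $g$.
\end{theorem}

\begin{lem}\label{lem:parity}
Suppose $F$ has admissible discriminant. There is a set $S$ of odd primes, of
positive Dirichlet density, with the following property. For all but finitely many
degree $n$ points $P$ with $\varphi(P)\in\PP^1(\Q)$, the discriminant of $\Q(P)$
has even valuation at every $p\in S$.
\end{lem}

\begin{proof}
Write the discriminant of $F$ as $gh^2$ with $g$ admissible. After rescaling $h$
we may assume $g\in\Z[T]$. Let $c$ be the leading coefficient of $g$, and let $S$
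consist of the primes $p\nmid 2c$ modulo which $g$ has no root. By Frobenius'
theorem, $S$ has positive Dirichlet density.

Discarding finitely many points, we may assume that $P=(t,y)$ lies on the affine
model, with $t\in\Q$ and $L=\Q(P)=\Q(y)$. The polynomial $F(t,Y)$ is non-zero, as
$T-t$ does not divide $F$. It therefore has degree $n$ and is a rational multiple
of the minimal polynomial of $y$. So its discriminant $g(t)h(t)^2$ is $\Delta_L$
times a non-zero rational square.

Write $t=a/b$ in lowest terms and put $m=b^{\deg g}g(a/b)\in\Z$. Since $\deg g$ is
even, $m/\Delta_L$ is a non-zero square. Let $p\in S$. If $p\nmid b$ then
$p\nmid m$, because $g$ has no root modulo $p$. If $p\mid b$ then
$m\equiv ca^{\deg g}\not\equiv 0\pmod p$. In both cases $\ord_p(\Delta_L)$ is even.
\end{proof}

\section{Degree $n$ points outside rational fibres}\label{sec:exceptional}

Call a degree $n$ point $P$ \textbf{exceptional} if $\Q(\varphi(P))=\Q(P)$. If
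$\Q(P)$ is primitive of degree $n$, then either $\varphi(P)$ is rational or $P$ is
exceptional. From now on divisors and functions on $C$ are taken over $\Qbar$, and
$\RR(E)$ is the Riemann--Roch space of a divisor $E$. We shall use the following
theorem \cite{Faltings94}.

\begin{theorem}[Faltings]
Let $W$ be a closed subvariety of an abelian variety $A$, both defined over $\Q$.
Then $W(\Q)$ is covered by finitely many translates $x+B\subseteq W$, where
$x\in A(\Q)$ and $B$ is an abelian subvariety of $A$ defined over $\Q$.
\end{theorem}

\begin{lem}\label{lem:divisors}
Suppose $C$ has infinitely many exceptional points. Then there is an infinite set
$\cD$ of reduced effective divisors of degree $n$, with pairwise disjoint
supports, such that
\begin{enumerate}[(i)]
\item $\varphi$ is injective and unramified on the union of the supports;
\item $\RR(D_1+D_2-D_3)\ne 0$ for all $D_1$, $D_2$, $D_3\in\cD$.
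\end{enumerate}
If $J(\Q)$ is finite, or if $J$ is simple over $\Q$ and $\genus(C)>n$, then the
members of $\cD$ can also be taken to be linearly equivalent to one another.
\end{lem}

\begin{proof}
To each exceptional point $P$ attach the sum of its $n$ conjugates. Since
$\varphi(P)$ also has degree $n$, the morphism $\varphi$ maps these conjugates
bijectively onto a Galois orbit in $\PP^1(\Qbar)$. Each orbit arises from only
finitely many $P$. Keep one divisor for each orbit that arises, omitting the
finitely many orbits that contain a branch point. This gives an infinite set $\cD$
satisfying (i).

Fix $D_0\in\cD$, and let $W\subseteq J$ be the image of $C^n$ under
\[
  (P_1,\dotsc,P_n)\mapsto[P_1+\dotsb+P_n-D_0].
\]
For every $D\in\cD$ we have $[D-D_0]\in W(\Q)$. By Faltings' theorem we may pass
to an infinite subset of $\cD$ for which these classes lie in a single translate
$x+B\subseteq W$. A translate of a subgroup is closed under
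$(w_1,w_2,w_3)\mapsto w_1+w_2-w_3$. Hence $[D_1+D_2-D_3-D_0]\in W$, so
$D_1+D_2-D_3$ is linearly equivalent to an effective divisor. This is (ii).

If $J(\Q)$ is finite, the pigeonhole principle lets us take $B=0$. If $J$ is
simple and $\genus(C)>n$, then $B=0$ because $\dim B\le\dim W\le n<\dim J$. In
both cases all the classes $[D-D_0]$ equal $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

Suppose there are infinitely many exceptional points, and take distinct $D_1$,
$D_2$, $D_3$ from Lemma~\ref{lem:divisors}. Choose a non-zero function
\[
  u\in\RR(D_1+D_2-D_3)\ \text{ in case (a)},\qquad
  u\in\RR(D_1-D_3)\ \text{ in cases (b), (c)}.
\]
As $u$ vanishes on $D_3$, it has a pole $P$. Let $\iota$ be the hyperelliptic
involution. By Lemma~\ref{lem:divisors}(i), $u$ is regular at $\iota(P)$ and at
the $d$ fixed points of $\iota$. So $u-u\circ\iota$ is non-zero and has at least
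$d$ zeros. Counted with multiplicity, it has at most $8$ poles in case (a) and at
most $4$ in cases (b), (c). This is a contradiction.

Thus all but finitely many quadratic points lie in rational fibres. The
discriminant of $F$ is $4g$, so Lemma~\ref{lem:parity} applies. With finitely many
exceptions, a quadratic field $L$ with $C(L)_\new\ne\emptyset$ therefore has
$\ord_p(\Delta_L)\ne 1$ for all $p\in S$. For a finite set $R\subset S$, the
Chinese Remainder Theorem shows that the integers $m$ with $\ord_p(m)\ne 1$ for
all $p\in R$ have density
\[
  \prod_{p\in R}\left(1-\frac{p-1}{p^2}\right).
\]
This can be made arbitrarily small, since $\sum_{p\in S}1/p$ diverges. So the
discriminants in question have density $0$ in $\Z$. A quadratic field is
determined by its discriminant, and the set of all quadratic discriminants has
positive density. The theorem follows. \qed

\section{Bounding the genus}\label{sec:genus}

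The next lemma is the case of \cite[Corollary 0.3]{Vojta} that is used in
\cite{KS}. We prove it from Lemma~\ref{lem:divisors}.

\begin{lem}\label{lem:genus}
If $C$ has infinitely many exceptional points, then $\genus(C)\le n^2-n+1$.
\end{lem}

\begin{proof}
Let $\cD$ be as in Lemma~\ref{lem:divisors}. Put $K=\Qbar(T)$ and $M=\Qbar(C)$, so
that $[M:K]=n$. For a divisor $E$, let $V(E)\subseteq M$ be the $K$-span of
$\RR(E)$. Let $r$ be the largest integer for which there is an effective divisor
$E$ of degree $(r-1)n$ such that
\begin{equation}\label{eqn:rank}
  \dim_K V(E+D)\ge r
\end{equation}
for infinitely many $D\in\cD$. This makes sense, because $r=1$ qualifies with
$E=0$, and no $r>n$ qualifies. Fix such an $E$. We claim that $r=n$.

Choose $D_1\in\cD$ satisfying \eqref{eqn:rank}, and put $V=V(E+D_1)$. By the
maximality of $r$, all but finitely many $D\in\cD$ satisfy
\begin{equation}\label{eqn:max}
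  \dim_K V(E+D_1+D)\le r.
\end{equation}
Choose $D_2$, $D_3\in\cD$ satisfying both \eqref{eqn:rank} and \eqref{eqn:max},
with $D_1$, $D_2$, $D_3$ distinct. The space $V(E+D_1+D_i)$ contains both $V$ and
$V(E+D_i)$. Comparing dimensions gives $\dim_K V=r$ and
\[
  V=V(E+D_1+D_i)=V(E+D_i)\qquad (i=2,3).
\]
Now take a non-zero $u\in\RR(D_1+D_2-D_3)$. Then
\[
  uV=u\,V(E+D_3)\subseteq V(E+D_1+D_2)=V,
\]
so $V$ is a non-zero vector space over the field $K[u]=K(u)$.

To see that $K(u)=M$, let $\psi:C\to C'$ be the morphism of smooth projective
curves given by $K(u)\subseteq M$. Both $\varphi$ and $u$ factor through $\psi$.
As $u$ vanishes on $D_3$, it has a pole $P$. Any point $Q$ with $\psi(Q)=\psi(P)$
is a pole of $u$ with $\varphi(Q)=\varphi(P)$, so $Q=P$ by
Lemma~\ref{lem:divisors}(i). Moreover $\psi$ is unramified at $P$, because
$\varphi$ is. Hence $\deg\psi=1$. It follows that $V=M$ and $r=n$, as claimed.

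Thus $E+D_1$ has degree $n^2$, and $\RR(E+D_1)$ contains a $K$-basis
$f_1,\dotsc,f_n$ of $M$. The functions $T^jf_i$ with $0\le j\le N$ and
$1\le i\le n$ are linearly independent over $\Qbar$, and they lie in
$\RR(E+D_1+N\varphi^*(\infty))$. For large $N$, Riemann--Roch gives
\[
  n(N+1)\le n^2+nN+1-\genus(C),
\]
which is the required bound.
\end{proof}

\begin{cor}\label{cor:even}
Under the hypotheses of Theorem~\ref{thm:primitive}, let $S$ be as in
Lemma~\ref{lem:parity}. Then for all but finitely many primitive degree $n$ fields
$L$ with $C(L)_\new\ne\emptyset$, the valuation $\ord_p(\Delta_L)$ is even for
every $p\in S$.
\end{cor}

\begin{proof}
A new point over such a field is exceptional or lies in a rational fibre, and it
determines the field. Apply Lemmas~\ref{lem:genus} and~\ref{lem:parity}.
\end{proof}

\noindent\textbf{Remark.} The last paragraph of the proof of
Lemma~\ref{lem:genus} is a standard step in proving Castelnuovo's inequality
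\cite[Section 3.11]{Stichtenoth}. Applying that inequality directly to $T$ and $u$
gives only $\genus(C)\le(n-1)(2n-1)$, which is too weak once $n\ge 3$. The
dimension count replaces the basis $1,u,\dotsc,u^{n-1}$ by one whose poles are
bounded by a divisor of degree $n^2$.

\section{Proofs of Theorems~\ref{thm:cubic} and~\ref{thm:primitive}}\label{sec:rest}

A prime is \textbf{partially ramified} in a cubic field if it factors there as
$\mathfrak{p}^2\mathfrak{q}$, with $\mathfrak{p}$, $\mathfrak{q}$ distinct prime
ideals. We use the count of cubic fields with finitely many local conditions
\cite{DH}; see also \cite[Theorem 8 and Section 4]{BST}.

\begin{theorem}[Davenport and Heilbronn]
Let $R$ be a finite set of primes. The proportion of cubic fields in which no
prime of $R$ is partially ramified is
\[
  \prod_{p\in R}\left(1-\frac{p}{p^2+p+1}\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
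Cubic fields are primitive and $8>3^2-3+1$, so Corollary~\ref{cor:even} applies.
If an odd prime $p$ is partially ramified in $L$, then the ramification is tame
and $\ord_p(\Delta_L)=1$. So, with finitely many exceptions, no prime of $S$ is
partially ramified in a cubic field carrying a new point. The upper density of
these fields is therefore at most the above product, for every finite
$R\subset S$. It is $0$ because $\sum_{p\in S}1/p$ diverges.
\end{proof}

For Theorem~\ref{thm:primitive} we weight each integer by its logarithm. This is a
classical way to bound sums of multiplicative functions; see
\cite[Chapter III.3]{Tenenbaum}.

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Let $S$ be as in Corollary~\ref{cor:even}, let $\delta\le 1$ be its Dirichlet
density, and fix $0<\alpha<\delta$. Let $\cN$ be the set of positive integers
having even valuation at every $p\in S$, and put $\cN_X=\cN\cap[1,X]$. It is
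enough to show that $\#\cN_X\ll X/(\log X)^\alpha$.

Let $X$ be large and $s=1+1/\log X$. Since $m^{s}\le em$ for $m\le X$,
\begin{align*}
  \sum_{m\in\cN_X}\frac1m
  &\le e\sum_{m\in\cN}m^{-s}
   = e\,\zeta(s)\prod_{p\in S}(1+p^{-s})^{-1}\\
  &\ll \frac{1}{s-1}\exp\Bigl(-\sum_{p\in S}p^{-s}\Bigr)
   \le(\log X)^{1-\alpha}.
\end{align*}
Let $q$ run over prime powers. Chebyshev's bound gives
$\sum_{q\le y}\log q\ll y$. For $m\in\cN$, we can write $\log m$ as the sum of
$\log q$ over the factorisations $m=kq$ with $\gcd(k,q)=1$, and each such $k$ lies
in $\cN$. Hence
\[
  \sum_{m\in\cN_X}\log m
  \le\sum_{k\in\cN_X}\ \sum_{q\le X/k}\log q
  \ll X\sum_{k\in\cN_X}\frac1k
  \ll X(\log X)^{1-\alpha}.
\]
All but at most $\sqrt X$ terms on the left exceed $\frac12\log X$. Therefore
$\#\cN_X\ll X/(\log X)^\alpha$.
\end{proof}

\end{document}
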